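# INVERTIBILITY IN GROUPOID C\*-ALGEBRAS BY PATCHING LOCAL INVERSES

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 22A22, 46L05, 46L55.

> Let $\mathcal G$ be an amenable, Hausdorff, étale groupoid whose unit space is compact. For second-countable $\mathcal G$, Exel proved that the regular representations detect invertibility in $C^*(\mathcal G)$. We give a short proof, starting from the definition of amenability, in which the inverse is built from functional calculus, cut-off functions and a Neumann series. No countability hypothesis is needed. The same method shows that the reduced norm is attained at a regular representation for every inner exact étale groupoid.

## 1. Introduction

A local principle decides whether an element of an algebra is invertible by looking at its images in a family of simpler algebras. In the classical principles of Allan–Douglas and Gohberg–Krupnik [**6**: Chapter 1], the localization is done by elements which commute with the one being inverted. A groupoid C\*-algebra has a natural supply of localizing elements, the functions on the unit space, but these are seldom central.

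Exel [**8**: Theorem 2.10] nevertheless obtained such a principle for every second-countable, Hausdorff, étale, amenable groupoid $\mathcal G$ with compact unit space: an element $a\in C^*(\mathcal G)$ is invertible as soon as its image under each regular representation $\lambda_x$ is. No uniform bound on the inverses is assumed. Our purpose is to give an elementary proof of this result. It appears below, without second countability, as Theorem (2.7).

Exel's proof compares $\lambda_x$ with representations induced from isotropy groups, and it rests on the generalized Effros–Hahn conjecture, proved by Ionescu and Williams [**9**]. Nistor and Prudhon [**11**] use the same theorem to treat non-étale groupoids. Austin and Zhang [**4**] reach $\sigma$-compact groupoids by approximating them with second-countable ones. For band-dominated operators, Lindner and Seidel [**10**] and Špakula and Willett [**14**] remove the uniform bound by repeatedly localizing and translating approximate null vectors, and then passing to a limit.

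A proof shorter than Exel's can also be assembled from known facts. Under second countability, a Baire category argument shows that an irreducible representation is supported on an orbit closure. It then factors through the full C\*-algebra of the reduction to that set (see [**13**: Section 2]). By amenability this algebra equals the reduced one [**7**: Corollary 5.6.17], on which the regular representation at a point of the dense orbit is faithful.

Our proof uses no irreducible or induced representations, no Baire category, no reductions of $\mathcal G$, and not even the equality of the full and reduced algebras. From the route just described it keeps only the Fejér-type approximation underlying that equality, which we prove in (2.5).

The new step is the following. Functional calculus provides a single *sequence* of elements $c_n$ such that each $\lambda_x(a)$ is inverted by some $\lambda_x(c_n)$. A function $k_n$ on the unit space, equal to $1$ wherever $c_n$ works, cuts the error $1-c_na$ down to norm less than $2^{-n-1}$. By compactness finitely many $k_n$ suffice, and
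$$
\Big(\sum_{n\le N}k_n\Big)^{-1}\sum_{n\le N}k_nc_n
$$
is an approximate left inverse of $a$. Since the errors are made summable before compactness is invoked, the triangle inequality takes the place of centrality.

Patching local inverses is the idea of the Gohberg–Krupnik principle, and summable errors already occur, in a different role, in [**10**]. The preparatory results (2.5) and (2.6) are known in substance. The first is the usual approximation by positive definite multipliers [**7**: Section 5.6]. The second is a form of the fact that this approximation implies inner exactness [**3**: Section 3].

In the last section we recover Exel's formula
$$
\|a\|=\max_{x\in\mathcal G^{(0)}}\|\lambda_x(a)\|. \tag{1.1}
$$
He asked whether it survives without compactness of the unit space and, for the reduced algebra, without amenability. The first question is settled in [**11**] and [**4**] under countability hypotheses, and an example in [**11**] shows that amenability cannot simply be dropped. Our argument gives (1.1) for the reduced algebra of any inner exact étale groupoid.

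## 2. Sufficiency of the regular representations

We use the terminology of Roch [**12**].

**2.1. Definition.** A family of unital \*-representations of a unital C\*-algebra is *sufficient* if every element whose images under all members of the family are invertible is itself invertible.

▶ Throughout this section $\mathcal G$ is a locally compact, Hausdorff, étale groupoid with source map $s$, range map $r$ and compact unit space $X$. We write $A=C^*(\mathcal G)$ and $\mathcal G_x=s^{-1}(x)$.

The algebra $A$ is a completion of $C_c(\mathcal G)$, with the operations
$$
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},
$$
and it contains $C(X)$ as a unital C\*-subalgebra.

Let $S$ be the set of functions in $C_c(\mathcal G)$ supported in an open bisection, that is, an open set on which $r$ and $s$ are injective. It contains $C(X)$ and is closed under products and adjoints. By a partition of unity, every (nonnegative) function in $C_c(\mathcal G)$ is a finite sum of (nonnegative) members of $S$. The convolution formula and the C\*-identity give
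$$
ww^*\in C(X)\quad\text{and}\quad\|w\|=\|w\|_\infty,\qquad\forall\,w\in S. \tag{2.2}
$$

The *regular representation* $\lambda_x$ is the unital representation of $A$ on $\ell_2(\mathcal G_x)$ whose matrix in the canonical basis is given by
$$
\langle\lambda_x(f)e_\alpha,e_\beta\rangle=f(\beta\alpha^{-1}),\qquad\forall\,f\in C_c(\mathcal G).
$$
Put $E(a)(x)=\langle\lambda_x(a)e_x,e_x\rangle$. On $C_c(\mathcal G)$ this is restriction to $X$, so $E$ is a contractive linear map from $A$ to $C(X)$. The matrix of $\lambda_x(E(a))$ is the diagonal part of the matrix of $\lambda_x(a)$. Indeed, this is clear from the above formula when $a\in C_c(\mathcal G)$, and follows in general by continuity. In particular,
$$
\lambda_x(a)=0\ \Longrightarrow\ \lambda_x(E(a))=0. \tag{2.3}
$$

Amenability has its usual, topological meaning [**7**: Section 5.6]. For second-countable étale groupoids it agrees with measurewise amenability [**2**: Theorem 3.3.7].

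**2.4. Definition.** The groupoid $\mathcal G$ is *amenable* if there is a net of nonnegative functions $\mu_i\in C_c(\mathcal G)$ such that
$$
\sum_{\alpha\in\mathcal G_{r(\gamma)}}\mu_i(\alpha)\to1
\quad\text{and}\quad
\sum_{\alpha\in\mathcal G_{r(\gamma)}}|\mu_i(\alpha\gamma)-\mu_i(\alpha)|\to0,
$$
uniformly for $\gamma$ in compact subsets of $\mathcal G$.

This hypothesis enters only through the next result.

**2.5. Proposition.** *If $\mathcal G$ is amenable, then every $d\in A$ is a limit of finite sums of elements $w\in S$ such that $\lambda_x(w)=0$ whenever $\lambda_x(d)=0$.*

*Proof.* For each $i$, choose finitely many nonnegative $u_1,\dots,u_p\in S$ with $\sum_ju_j(\gamma)^2=\sqrt{\mu_i(\gamma)}$ for all $\gamma$, and define
$$
T_i(a)=\sum_{j,l}u_j^*\,E(u_jau_l^*)\,u_l,\qquad\forall\,a\in A.
$$
Each summand lies in $S$ and, by (2.3), is annihilated by every $\lambda_x$ which annihilates $a$. So it suffices to prove that $T_i(d)\to d$.

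Let $f\in S$. If $r(\alpha)=r(\beta)=y$ and $u_j(\alpha)u_l(\beta)\ne0$, then
$$
(u_jfu_l^*)(y)=u_j(\alpha)f(\alpha^{-1}\beta)u_l(\beta),
$$
because $u_j$ and $u_l$ are supported in bisections. Therefore
$$
T_i(f)(\gamma)=\sum_{j,l}\ \sum_{\alpha^{-1}\beta=\gamma}u_j(\alpha)^2f(\gamma)\,u_l(\beta)^2
=f(\gamma)\sum_{\alpha\in\mathcal G_{r(\gamma)}}\sqrt{\mu_i(\alpha)\mu_i(\alpha\gamma)}.
$$
Each square root lies between $\mu_i(\alpha)$ and $\mu_i(\alpha\gamma)$, so by (2.4) the last sum tends to $1$ uniformly on the support of $f$. By (2.2), $T_i(f)\to f$ in norm. In particular $T_i(1)\to1$.

Since $S$ spans a dense subspace of $A$, it remains to see that the $T_i$ are eventually uniformly bounded. For $a\ge0$ and $x\in X$ we have
$$
E(u_jau_l^*)(x)=\langle\lambda_x(a)\xi_l,\xi_j\rangle,\qquad\text{where }\ \xi_j=\lambda_x(u_j^*)e_x.
$$
Thus the matrix $[E(u_jau_l^*)]_{j,l}$ is positive in $M_p(C(X))$, and hence $T_i(a)\ge0$. Being a positive map, $T_i$ satisfies $\|T_i\|\le2\|T_i(1)\|$, and the right-hand side tends to $2$. $\square$

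From this we obtain our cut-off functions.

**2.6. Corollary.** *Suppose that $\mathcal G$ is amenable, and let $d\in A$ and $\varepsilon>0$. Then there is a nonnegative $k\in C(X)$ such that $\|kd\|<\varepsilon$, and $k(x)=1$ whenever $\lambda_x(d)=0$.*

*Proof.* Take $w_1,\dots,w_m$ as in (2.5), with $\|d-\sum_jw_j\|<\varepsilon/2$. For $t>0$ put
$$
q=\sum_jw_jw_j^*\in C(X),\qquad k=(1+tq)^{-1}.
$$
If $\lambda_x(d)=0$, then $q(x)=\langle\lambda_x(q)e_x,e_x\rangle=0$, so $k(x)=1$. Moreover $0\le k\le1$ and
$$
\|kw_j\|^2=\|kw_jw_j^*k\|\le\|k^2q\|\le1/t.
$$
Hence $\|kd\|\le\varepsilon/2+m/\sqrt t$, which is less than $\varepsilon$ for large $t$. $\square$

We come to Exel's theorem.

**2.7. Theorem.** *Let $\mathcal G$ be an amenable, locally compact, Hausdorff, étale groupoid with compact unit space $X$. An element $a\in C^*(\mathcal G)$ is invertible if and only if $\lambda_x(a)$ is invertible for all $x\in X$. Thus the family $\{\lambda_x\}_{x\in X}$ is sufficient.*

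*Proof.* The "only if" part holds because each $\lambda_x$ is unital. Suppose that every $\lambda_x(a)$ is invertible. For $n\ge1$, let $\varphi_n(t)=1/\max\{t,1/n\}$, and put
$$
c_n=\varphi_n(a^*a)\,a^*,\qquad d_n=1-c_na.
$$
Given $x\in X$, the operator $\lambda_x(a^*a)$ is positive and invertible, so its spectrum lies in $[1/n,\infty)$ for some $n$. Since $1-\varphi_n(t)t$ vanishes on this interval, $\lambda_x(d_n)=0$ for that $n$.

By (2.6), choose nonnegative $k_n\in C(X)$ such that $\|k_nd_n\|<2^{-n-1}$, and $k_n(x)=1$ whenever $\lambda_x(d_n)=0$. The open sets $\{k_n>1/2\}$ then cover $X$. By compactness there is an $N$ such that
$$
k:=k_1+\dots+k_N\ge1/2.
$$
Setting $c=k^{-1}\sum_{n\le N}k_nc_n$, we get
$$
\|1-ca\|=\Big\|k^{-1}\sum_{n\le N}k_nd_n\Big\|\le2\sum_{n=1}^N2^{-n-1}<1.
$$
So $ca$ is invertible, and $a$ has a left inverse. The same argument applies to $a^*$, so $a$ also has a right inverse. $\square$

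## 3. The strictly norming property

**3.1. Definition.** A family of representations of a C\*-algebra is *strictly norming* if, for each element $a$, some member $\pi$ of the family satisfies $\|\pi(a)\|=\|a\|$.

For unital representations of a unital C\*-algebra, Roch proved that this property is equivalent to sufficiency [**12**: Theorem 5.7]. The short half of that argument gives Exel's second result [**8**: Corollary 3.4].

**3.2. Corollary.** *Under the hypotheses of (2.7), the regular representations form a strictly norming family for $C^*(\mathcal G)$.*

*Proof.* The element $\|a\|^2-a^*a$ is not invertible. By (2.7), there is an $x$ such that $\|a\|^2$ lies in the spectrum of $\lambda_x(a^*a)$. Hence $\|\lambda_x(a)\|=\|a\|$. $\square$

The proof of (2.7) uses amenability only to obtain cut-off functions, and these exist more generally.

▶ We now let $\mathcal G$ be any nonempty, locally compact, Hausdorff, étale groupoid. Its unit space $X$ need not be compact.

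The reduced algebra $C_r^*(\mathcal G)$ is the completion of $C_c(\mathcal G)$ in the norm $\sup_x\|\lambda_x(\cdot)\|$, and $E:C_r^*(\mathcal G)\to C_0(X)$ is defined as before. The following notion is due to Anantharaman-Delaroche [**1**]; see also [**5**: Section 3].

**3.3. Definition.** The groupoid $\mathcal G$ is *inner exact* if, for every closed invariant set $F\subseteq X$, the kernel $\bigcap_{x\in F}\operatorname{Ker}\lambda_x$ of the restriction map $C_r^*(\mathcal G)\to C_r^*(\mathcal G|_F)$ is the closure of $C_c(r^{-1}(X\setminus F))$.

**3.4. Theorem.** *If $\mathcal G$ is inner exact, then $\{\lambda_x\}_{x\in X}$ is strictly norming for $C_r^*(\mathcal G)$. If $X$ is moreover compact, this family is sufficient.*

*Proof.* Let $B$ be obtained from $C_r^*(\mathcal G)$ by adjoining a new unit, and extend each $\lambda_x$ unitally to $B$. Then $B$ contains $C(X^+)$, where $X^+=X\cup\{\infty\}$ is the one-point compactification.

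Given $d\in C_r^*(\mathcal G)$ and $\varepsilon>0$, let $F=\{x\in X:\lambda_x(d)=0\}$. This set is invariant, since right translation by $\gamma$ gives a unitary equivalence between $\lambda_{r(\gamma)}$ and $\lambda_{s(\gamma)}$. The vectors $\lambda_x(f)e_x$, for $f\in C_c(\mathcal G)$, are dense in $\ell_2(\mathcal G_x)$. So $F$ is the common zero set of the continuous functions $E(f^*dg)$, for $f,g\in C_c(\mathcal G)$, and is therefore closed.

By inner exactness there is an $f\in C_c(r^{-1}(X\setminus F))$ with $\|d-f\|<\varepsilon$. Urysohn's lemma gives a continuous $k:X^+\to[0,1]$ which equals $1$ on $F\cup\{\infty\}$ and vanishes on the compact set $r(\operatorname{supp}f)$. Then $kf=0$, so $\|kd\|<\varepsilon$. When $X$ is compact, this is the conclusion of (2.6) for $C_r^*(\mathcal G)$, and the proof of (2.7) gives sufficiency.

For general $X$, suppose that $a\in C_r^*(\mathcal G)$ has norm $1$, while $\|\lambda_x(a)\|<1$ for all $x$. With $\varphi_n$ as in (2.7), put
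$$
b=1-a^*a,\qquad d_n=1-\varphi_n(b)b.
$$
Since $\varphi_n(1)=1$, each $d_n$ lies in $C_r^*(\mathcal G)$. Since $\lambda_x(b)$ is positive and invertible, each $\lambda_x$ annihilates some $d_n$. Choose $k_n$ for $d_n$ as above, with $\varepsilon=2^{-n-1}$. The sets $\{k_n>1/2\}$ cover $X^+$, so $k=k_1+\dots+k_N\ge1/2$ for some $N$, and
$$
\Big\|1-k^{-1}\sum_{n\le N}k_n\varphi_n(b)\,b\Big\|=\Big\|k^{-1}\sum_{n\le N}k_nd_n\Big\|<1.
$$
The self-adjoint element $b$ is thus left invertible, hence invertible. This is impossible, because $1$ lies in the spectrum of $a^*a$. $\square$
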